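# Existence and stability of nonlinear Dirac solitary waves under a spinor force with different components

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cubic nonlinear Dirac (NLD) equation in 1+1 dimensions with scalar self-interaction, weak damping and a weak spinor force $f_j=r_je^{i(\nu_jt-K_jx)}$, $K_1\neq K_2$. This system has so far been treated with collective coordinates (CC) and simulations, for static forces in the nonrelativistic regime. We prove that the field equation has exact solitary waves which are trapped by the beat pattern of the two components and rest or travel with it. They occur at every velocity and every rest frame frequency $0<\omega<m$. There are four per period of the pattern below an explicit damping threshold, and none above it. Three are always unstable. The fourth is unstable if an explicit discriminant is negative. If the discriminant is positive and $\omega$ is close to $m$, damping makes it asymptotically stable at any velocity. For a generic static force without damping we prove that the phonons grow exponentially, so that no solitary wave on the forced background is stable.

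## I. Introduction

The NLD equation with scalar self-interaction arose in models of interacting and extended particles [1,2]. Equations of this type also describe waveguide arrays and condensates in honeycomb lattices [3,4]. In 1+1 dimensions the solitary waves are known in closed form [5].

Their stability is difficult to analyze because the Dirac energy has no lower bound. For the cubic equation, spectral stability was first indicated numerically [6]. Boussaïd, Comech, Lührmann and McNulty have recently proved it for weakly relativistic waves, together with a limiting absorption principle [7].

A direct spinor force was studied with collective coordinates in Ref. [8], and with an improved five-parameter ansatz in Ref. [9]. Mertens, Cooper, Shao, Quintero, Saxena and Bishop [10] allowed the two components to have different wavenumbers. For a static force and $\omega=0.9m$ they found trapped and traveling solitons, identified two phonon frequencies, and observed stability up to $t=3000$. They left time dependent forces and the relativistic regime open. Exact solutions and stability results are available for a *parametric* drive [11,12]. We know of none for a direct spinor force.

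More is known for the damped, driven nonlinear Schrödinger (NLS) equation. Its phase-locked solitons were charted in Ref. [13], and trapping by the beat of two pumps was described in Ref. [14]. Bengel [15] and Bengel and de Rijk [16] obtained existence and stability theorems by bifurcation from the NLS soliton. Our existence proof follows the same Lyapunov–Schmidt strategy. The stability proof must in addition handle an indefinite energy, eigenvalues embedded in the phonon band, and a damping term that is not Lorentz invariant.

In this paper we work with the full field equation. Sections II and III introduce the free waves and the forced problem. In Sec. IV we construct exact forced solitary waves and find the damping threshold (Theorem 1). In Sec. V we compute their slow modes and prove instability (Theorem 2), and in Sec. VI we prove asymptotic stability (Theorem 3). Section VII treats the static force (Theorem 4), and Sec. VIII compares our results with Ref. [10].

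## II. Review of the solitary waves of the NLD equation

We take $\gamma^0=\sigma_3$, $\gamma^1=i\sigma_2$ and scale the mass and the coupling constant to one. The cubic equation is then

$$i\Psi_t=H\Psi-N(\Psi),\qquad H=-i\sigma_1\partial_x+\sigma_3,\qquad N(\Psi)=(\Psi^\dagger\sigma_3\Psi)\sigma_3\Psi. \tag{2.1}$$

For $0<\omega<1$ it has the solution $e^{-i\omega t}(A,iB)^T$, where

$$A,\,B=\frac{\beta}{2\sqrt\omega}\big[\operatorname{sech}(\beta x-\ell)\pm\operatorname{sech}(\beta x+\ell)\big],\qquad \beta=\sqrt{1-\omega^2},\quad \cosh2\ell=1/\omega .$$

The charge and the rest energy are $Q=2\beta/\omega$ and $M_0=4\ell$ (see the Appendix). Thus $Q'=-2/(\beta\omega^2)<0$ and $M_0'=\omega Q'$.

For a velocity $v=\tanh\eta$ put $\gamma=\cosh\eta$, $S=e^{\eta\sigma_1/2}$, $p=\gamma\omega v$, $\Omega=\omega/\gamma$ and $y=x-vt$. The moving wave is $e^{-i\Omega t}\phi(y)$, with

$$\phi(y)=e^{ipy}S\begin{pmatrix}A(\gamma y)\\ iB(\gamma y)\end{pmatrix},\qquad T\phi=N(\phi),\qquad T=H+iv\partial_y-\Omega. \tag{2.2}$$

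It has charge $Q$ and momentum $P=\gamma vM_0$. The operator $T$ has the spectral gap $(-1/\gamma-\Omega,\,1/\gamma-\Omega)$, which contains zero.

We write $\langle u,\tilde u\rangle=\operatorname{Re}\int u^\dagger\tilde u\,dy$, and $\|\cdot\|$ for the $L^2$ norm. Since $N$ is a gradient, its real derivatives $N'$ and $N''$ define totally symmetric forms. For spectral questions we regard $\mathbb C^2$ as $\mathbb R^4$, denote multiplication by $-i$ by $J$, and complexify. The resulting Hermitian product $(\cdot,\cdot)$ is antilinear in its first argument. The linearized equation is $u_t=JL_0u$, where $L_0=T-N'(\phi)$ is self-adjoint on $H^1$.

Let a superscript $r$ denote the rest frame operator with the same $\omega$. From $\gamma(1-v\sigma_1)=S^{-2}$ and $\sigma_3S=S^{-1}\sigma_3$ one finds

$$(JL_0-\lambda)\mathcal B_\lambda=S^{-2}\mathcal B_\lambda(JL_0^r-\gamma\lambda),\qquad (\mathcal B_\lambda u)(y)=e^{-pJy}e^{-\gamma^2\lambda vy}S\,u(\gamma y). \tag{2.3}$$

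The same identity holds with $T$ in place of $L_0$.

The equation $L_0^ru=0$ splits into two real $2\times2$ systems with constant Wronskians, and each has at most one decaying solution. By Eq. (2.3), the kernel of $L_0$ is therefore spanned by

$$\xi_\theta=-i\phi,\qquad \xi_q=-\phi' .$$

These are the derivatives of $\phi_{\theta q}=e^{-i\theta}\phi(y-q)$ at $\theta=q=0$.

Put $\zeta_\theta=\partial_\Omega\phi$ and $\zeta_q=\partial_v\phi$. Differentiating Eq. (2.2) gives $L_0\zeta_a=i\xi_a$ for $a\in\{\theta,q\}$. Hence the mass matrix $\mathsf M_{ab}=2\langle L_0\zeta_a,\zeta_b\rangle$ equals the Jacobian $\partial(Q,P)/\partial(\Omega,v)$. Its quadratic form is

$$\gamma\big[Q'(\theta+pq)^2+M_0(\gamma q)^2\big]. \tag{2.4}$$

In Sec. VI only, we need the following property of the frequency $\omega$.

**(S)** We have $\omega>1/3$. The only eigenvalues of $JL_0^r$ are $0$ and $\pm2i\omega$, and the last two have one-dimensional eigenspaces. At every other point $\lambda_0$ of the imaginary axis, the norm of $(1+x^2)^{-1}(JL_0^r-\lambda)^{-1}(1+x^2)^{-1}$ stays bounded as $\lambda\to\lambda_0$ with $\operatorname{Re}\lambda>0$.

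By Theorem 1.1 of Ref. [7], there is an $\omega_0<1$ such that (S) holds for all $\omega\in(\omega_0,1)$. The eigenvectors for $\pm2i\omega$ are explicit. They decay like $\phi$ and are also eigenvectors of $J$ [7, Eqs. (2.1), (2.2)].

## III. Externally driven NLD equation

We consider the model of Ref. [10] with a small parameter $\varepsilon>0$ and $\mu\ge0$:

$$(i\gamma^\alpha\partial_\alpha-1)\Psi+(\bar\Psi\Psi)\Psi=\varepsilon\gamma^0f-i\varepsilon\mu\gamma^0\Psi,\qquad f_j=r_je^{i(\nu_jt-K_jx)}. \tag{3.1}$$

The parameters are real and $K_1\ne K_2$. The force selects a velocity and a frequency,

$$v=\frac{\nu_1-\nu_2}{K_1-K_2},\qquad \Omega=K_1v-\nu_1=K_2v-\nu_2 .$$

In Secs. IV–VI we assume that $|v|<1$ and that $\omega=\gamma\Omega$ lies in $(0,1)$. Every such pair $(\omega,v)$ is realized by a suitable choice of $\nu_1,\nu_2$.

With $\Psi=e^{-i\Omega t}\psi(y,t)$, Eq. (3.1) becomes autonomous:

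$$i\psi_t=T\psi-N(\psi)+\varepsilon F-i\varepsilon\mu\psi,\qquad F_j=r_je^{-iK_jy}. \tag{3.2}$$

The substitution $\psi(y)=e^{-i\theta}\tilde\psi(y-q)$ replaces $F$ by $F^{\theta q}$, where

$$F^{\theta q}_j=r_je^{i\theta_j}e^{-iK_jy},\qquad \theta_j=\theta-K_jq .$$

Because $K_1\neq K_2$, the angles $\theta_1,\theta_2$ are independent coordinates on a torus. The substitutions with $\theta_1,\theta_2\in2\pi\mathbb Z$ form a discrete symmetry group. It translates solutions by multiples of the beat period $2\pi/|K_1-K_2|$.

Since zero lies in the gap, $T^{-1}$ is a convolution with an exponentially decaying kernel, and it maps $L^\infty$ into $W^{1,\infty}$. By the implicit function theorem, Eq. (3.2) has a unique small stationary solution in $W^{1,\infty}$,

$$\chi=\varepsilon\chi_0+O(\varepsilon^2),\qquad T\chi_0=-F. \tag{3.3}$$

We call it the *background*. It depends smoothly on $\varepsilon$ and on the phases of the force. By uniqueness, it is invariant under the discrete group.

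Stability will always mean Lyapunov stability under $H^1$ perturbations. We use the following theorem of Shatah and Strauss [17]. Let $\mathcal A$ generate a strongly continuous semigroup on a Banach space, and let $\mathcal N$ be continuous with $\mathcal N(u)=O(\|u\|^2)$. If the spectrum of $\mathcal A$ meets $\operatorname{Re}\lambda>0$, then the zero solution of $u_t=\mathcal Au+\mathcal N(u)$ is unstable. The condition on $\mathcal N$ holds here because $H^1(\mathbb R)$ is an algebra.

## IV. Exact solitary waves locked to the force

The overlap of the force with a free wave is

$$U(\theta,q)=\langle F,\phi_{\theta q}\rangle=\alpha_1\cos\theta_1+\alpha_2\cos\theta_2 .$$

With $k_j=(K_j+p)/\gamma$ and $b_j=k_j\ell/\beta$, the integrals in the Appendix give

$$\alpha_1=\frac{\pi r_1\left(\cosh\frac\eta2\cos b_1-\sinh\frac\eta2\sin b_1\right)}{\gamma\sqrt\omega\,\cosh(\pi k_1/2\beta)},\qquad \alpha_2=\frac{\pi r_2\left(\sinh\frac\eta2\cos b_2-\cosh\frac\eta2\sin b_2\right)}{\gamma\sqrt\omega\,\cosh(\pi k_2/2\beta)} .$$

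We assume $\alpha_1\alpha_2\ne0$.

Let $\psi$ be a stationary solution for which $\psi-\chi$ is close in $H^1$ to the family $\{\phi_{\theta q}\}$. Choose $(\theta,q)$ to minimize the $L^2$ distance, and make the substitution of Sec. III. Then

$$\psi=\chi+\phi+u,\qquad \langle u,\xi_\theta\rangle=\langle u,\xi_q\rangle=0,$$

where $u$ is small in $H^1$ and $\chi$ now belongs to $F^{\theta q}$. Subtracting the equations for $\chi$ and $\phi$ leaves

$$L_0u=\varepsilon\big[N'(\phi)\chi_0+i\mu\phi\big]+\mathcal R. \tag{4.1}$$

Every term of $\mathcal R$ contains a factor $\phi$ or $u$. So $\mathcal R$ is a smooth $L^2$-valued function of $(\varepsilon,\theta_1,\theta_2,u)$, and $\|\mathcal R\|=O(\varepsilon^2+\|u\|_{H^1}^2)$.

The operator $L_0$ is invertible on the complement of its kernel. The projection of Eq. (4.1) on that complement therefore has a unique small solution $u=O(\varepsilon)$, which is smooth in $\varepsilon$ and on the torus.

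It remains to project on $\xi_\theta$ and $\xi_q$. Since $N'(\phi)\xi_a=T\xi_a$,

$$\langle\xi_a,N'(\phi)\chi_0\rangle=\langle\xi_a,T\chi_0\rangle=-\langle\xi_a,F^{\theta q}\rangle=-\partial_aU .$$

Also $\langle\xi_\theta,i\phi\rangle=-Q$ and $\langle\xi_q,i\phi\rangle=-P$. After division by $\varepsilon$, the two remaining equations are

$$\partial_\theta U+\mu Q=O(\varepsilon),\qquad \partial_qU+\mu P=O(\varepsilon), \tag{4.2}$$

with errors that are small in $C^1$ on the torus. They express the balance of charge and of momentum.

At $\varepsilon=0$ the two equations decouple:

$$\alpha_j\sin\theta_j=\mu s_j,\qquad s_1=\frac{P+K_2Q}{K_2-K_1},\qquad s_2=\frac{P+K_1Q}{K_1-K_2}. \tag{4.3}$$

Define

$$\mu_*=\min_{j=1,2}\frac{|\alpha_j|}{|s_j|}. \tag{4.4}$$

This is finite because $s_1+s_2=Q$. For $\mu<\mu_*$, Eq. (4.3) has exactly four solutions on the torus. They are labeled by the signs of

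$$h_j=-\alpha_j\cos\theta_j=\pm\sqrt{\alpha_j^2-\mu^2s_j^2},$$

and they are nondegenerate because $h_1h_2\neq0$. For $\mu>\mu_*$ there is no solution. The torus is compact, so both counts persist for Eq. (4.2) when $\varepsilon$ is small. We have proved the following.

**Theorem 1.** *Let $K_1\ne K_2$, $|v|<1$, $0<\omega<1$ and $\alpha_1\alpha_2\neq0$. There is a $\delta>0$ such that the following holds for all sufficiently small $\varepsilon$. Consider the stationary solutions $\psi$ of Eq. (3.2) for which $\psi-\chi$ lies within $H^1$ distance $\delta$ of the family $\{\phi_{\theta q}\}$.*

*(a) If $0\le\mu<\mu_*$, there are exactly four, up to the discrete symmetry. They satisfy $\psi=\chi+\phi_{\theta q}+O(\varepsilon)$, with the error in $H^1$ and $(\theta,q)$ given by Eq. (4.3).*

*(b) If $\mu>\mu_*$, there are none.*

In the laboratory these waves are at rest if $\nu_1=\nu_2$. Otherwise they travel with the beat velocity $v$.

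## V. Spectrum of the collective modes

Let $\psi_*$ be one of the four waves, shifted as in Sec. IV. We can write $\psi_*=\phi+\varepsilon\rho_\varepsilon$, where $\rho_\varepsilon=\rho_0+O(\varepsilon)$ in $L^\infty$ and

$$L_0\rho_0=-F^{\theta q}+i\mu\phi. \tag{5.1}$$

Small perturbations obey $u_t=(JL_\varepsilon-\varepsilon\mu)u$, with

$$L_\varepsilon=T-N'(\psi_*)=L_0-\varepsilon W_\varepsilon-\varepsilon^2N'(\rho_\varepsilon),\qquad W_\varepsilon=N''(\phi)(\rho_\varepsilon,\cdot). \tag{5.2}$$

The operator $L_\varepsilon$ is self-adjoint. The matrix $W_\varepsilon(y)$ is symmetric and bounded by $Ce^{-\beta\gamma|y|}$.

We first compute $W_0$ on the kernel. The second derivatives $\phi_{ab}$ of $\phi_{\theta q}$ at the origin are $-\phi$, $i\phi'$ and $\phi''$. All three are orthogonal to $i\phi$. Differentiating Eq. (2.2) twice gives $L_0\phi_{ab}=N''(\phi)(\xi_a,\xi_b)$. The symmetry of $N''$ and Eq. (5.1) then yield

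$$-\langle\xi_a,W_0\xi_b\rangle=-\langle\rho_0,L_0\phi_{ab}\rangle=\langle F^{\theta q}-i\mu\phi,\phi_{ab}\rangle=\partial_a\partial_bU. \tag{5.3}$$

The eigenvalue problem for $JL_\varepsilon$ is $(L_\varepsilon+\lambda J)u=0$. For small $\varepsilon$ and $|\lambda|$ we eliminate the component of $u$ orthogonal to $\ker L_0$. This gives a $2\times2$ matrix $\mathcal K(\lambda,\varepsilon)$, analytic in $\lambda$, which is singular exactly when $L_\varepsilon+\lambda J$ is not invertible. Using $(\xi_a,J\xi_b)=0$, $J\xi_a=-L_0\zeta_a$ and Eq. (5.3), we obtain

$$\mathcal K(\lambda,\varepsilon)=\varepsilon U''+\tfrac12\lambda^2\mathsf M+O(\varepsilon^2+\varepsilon|\lambda|+|\lambda|^3). \tag{5.4}$$

Since $\det\mathsf M\ne0$, the function $\det\mathcal K(\lambda,0)$ has a fourfold zero at the origin and no other zero in some disc $|\lambda|\le R_0$. By Rouché's theorem, $\det\mathcal K(\lambda,\varepsilon)$ has four zeros in that disc. Setting $\lambda=\sqrt\varepsilon\,\Lambda$ shows that the rescaled zeros converge to the roots of $\det(U''+\Lambda^2\mathsf M/2)$.

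In the coordinates $\tilde\theta=\theta+pq$, $\tilde q=\gamma q$ we have $\mathsf M=\gamma\operatorname{diag}(Q',M_0)$ and $\theta_j=\tilde\theta-k_j\tilde q$. The Hessian $U''$ is the form $\sum_jh_j\,d\theta_j^2$. The four eigenvalues are therefore

$$\lambda=\pm i\sqrt{2\varepsilon X_\pm/\gamma}+o(\sqrt\varepsilon), \tag{5.5}$$

where $X_+$ and $X_-$ are the roots of $X^2-\tau X+\Delta=0$, with

$$\tau=h_1d_1+h_2d_2,\qquad d_j=\frac1{Q'}+\frac{k_j^2}{M_0},\qquad \Delta=\frac{h_1h_2(k_1-k_2)^2}{Q'M_0}.$$

Unless both roots are positive, some eigenvalue has a positive real part of order $\sqrt\varepsilon$. This exceeds the damping $\varepsilon\mu$, and the wave is unstable by Ref. [17].

Recall that $Q'<0$. The two waves with $h_1h_2>0$ have $\Delta<0$, so one root is negative. The two waves with $h_1h_2<0$ have $\Delta>0$, opposite values of $\tau$, and the same discriminant

$$D=\big(|h_1|d_1-|h_2|d_2\big)^2-\frac{4|h_1h_2|(k_1-k_2)^2}{|Q'|M_0}. \tag{5.6}$$

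If $D<0$, their roots are not real. If $D\ge0$, both roots have the sign of $\tau$.

Finally, $\mathcal K$ is Hermitian for imaginary $\lambda$, so its zeros are symmetric under $\lambda\to-\bar\lambda$. If $X_\pm$ are positive and distinct, the four zeros have distinct imaginary limits after rescaling. Each must then be its own mirror image.

**Theorem 2.** *In case (a) of Theorem 1, for all sufficiently small $\varepsilon$, the eigenvalues of $JL_\varepsilon$ in $|\lambda|\le R_0$ are given by Eq. (5.5). At least three of the four waves are unstable. If $D<0$, all four are unstable. If $D>0$, exactly one wave has $h_1h_2<0$ and $\tau>0$, and for this wave the four eigenvalues are purely imaginary.*

## VI. Phonons and asymptotic stability

We now assume $0<\mu<\mu_*$, $D>0$ and (S), and consider the wave singled out in Theorem 2. The perturbation in Eq. (5.2) is of the same order as the damping, so a norm estimate does not suffice. We shall prove that, for small $\varepsilon$,

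$$\|(JL_\varepsilon-\lambda)u\|\ge\varepsilon^2\|u\|\qquad\text{if}\quad \operatorname{Re}\lambda\ge\varepsilon\mu/4,\quad|\lambda|\ge R_0. \tag{6.1}$$

### A. The free Green function

On the two eigenspaces $J=\mp i$, the operator $JT^r-\gamma\lambda$ acts as $\mp i(\mp i\sigma_1\partial_x+\sigma_3-E_\pm)$, where $E_\pm=\omega\pm i\gamma\lambda$. For $\operatorname{Re}\lambda>0$ its inverse has the kernel

$$G^r(x)=\frac{\pm i}{2\kappa_\pm}\big(\pm i\kappa_\pm\sigma_1\operatorname{sgn}x+\sigma_3+E_\pm\big)e^{-\kappa_\pm|x|},\qquad \kappa_\pm=\sqrt{1-E_\pm^2}. \tag{6.2}$$

Comparing real and imaginary parts in $\kappa^2=1-E^2$ gives $\operatorname{Re}\kappa_\pm\ge\gamma\operatorname{Re}\lambda$. Factoring $1-E^2$ gives $|\kappa_\pm|^2\ge\operatorname{Re}\lambda$.

By Eq. (2.3), the kernel of $G=(JT-\lambda)^{-1}$ is $\gamma(\mathcal B_\lambda G^r)(y)S$. For bounded $\operatorname{Re}\lambda>0$ it is at most $C(\operatorname{Re}\lambda)^{-1/2}e^{-|y|\operatorname{Re}\lambda/2}$ in size. Hence

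$$\|Gu\|_\infty\le C(\operatorname{Re}\lambda)^{-1}\|u\|. \tag{6.3}$$

Let $\Pi_\pm=(1\pm\sigma_1)/2$ and $v_\pm=\pm1-v$. Expanding Eq. (6.2) for $|\operatorname{Im}\lambda|\to\infty$ at bounded $\operatorname{Re}\lambda$ gives

$$G(y)=-\sum_\pm\frac{\mathbf 1_{\pm y>0}}{|v_\pm|}\,\Pi_\pm\,e^{-(\lambda+\Omega J)y/v_\pm}+O\!\left(\frac{1+|y|}{|\lambda|}\right). \tag{6.4}$$

### B. Proof of the resolvent bound

Write $JL_0=JT+V$ and $w=e^{-\beta\gamma|y|/2}$. Then $V$ and $W_\varepsilon$ are $O(w^2)$.

Suppose that Eq. (6.1) fails along sequences $\varepsilon_n\to0$, $\lambda_n$, $u_n$. Moving the last term of Eq. (5.2) to the right-hand side, we have

$$(JL_0-\varepsilon_nJW_n-\lambda_n)u_n=R_n,\qquad \|R_n\|\le C\varepsilon_n^2\|u_n\|. \tag{6.5}$$

Take the real part of the product with $u_n$. Since $JT$ is skew-adjoint,

$$\operatorname{Re}\lambda_n\,\|u_n\|^2\le C\|wu_n\|^2+C\varepsilon_n^2\|u_n\|^2 .$$

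Thus $\operatorname{Re}\lambda_n$ is bounded. Normalizing $\|wu_n\|=1$, we get $\|u_n\|\le C\varepsilon_n^{-1/2}$ and $\|R_n\|\le C\varepsilon_n^{3/2}$. By Eq. (6.3), $\|GR_n\|_\infty=O(\varepsilon_n^{1/2})$.

The function $z_n=u_n-GR_n$ therefore satisfies $\|wz_n\|\to1$. With $g_n=\varepsilon_nJW_nu_n-VGR_n$ it solves

$$(JL_0-\lambda_n)z_n=g_n,\qquad z_n=G(g_n-Vz_n),\qquad \|w^{-1}g_n\|\to0. \tag{6.6}$$

After passing to a subsequence, one of four cases occurs. Each leads to a contradiction.

**1. $\lambda_n\to\lambda_0$ with $\operatorname{Re}\lambda_0>0$.** Suppose $u$ is an eigenfunction of $JL_0$ at $\lambda_0$. Then $\mathcal B_{\lambda_0}^{-1}u$ solves the rest frame equation and grows at most at the exponential rate $|v|\gamma\operatorname{Re}\lambda_0$. This rate is less than $\operatorname{Re}\kappa_\pm$.

The potential vanishes at infinity, so by Perron's theorem [18] every nonzero solution grows or decays at each end at one of the rates $\operatorname{Re}\kappa_\pm$. Hence $\mathcal B_{\lambda_0}^{-1}u$ decays, which contradicts (S).

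Since $V$ is relatively compact, $JL_0-\lambda_0$ is Fredholm of index zero, and so it is invertible. Equation (6.5) then gives $\|u_n\|=o(\|u_n\|)$, which is impossible.

**2. $\lambda_n\to\lambda_0\in i\mathbb R$ with $\lambda_0\ne\pm2i\Omega$.** Here $\lambda_0\neq0$, because $|\lambda_n|\ge R_0$. Put $\tilde z_n=\mathcal B_{\lambda_n}^{-1}z_n$ and $\tilde g_n=\mathcal B_{\lambda_n}^{-1}S^2g_n$.

Since $\operatorname{Re}\lambda_n\to0$, the exponential factor in $\mathcal B_{\lambda_n}$ is dominated by the weight $w$. Thus $\|(1+x^2)\tilde g_n\|\to0$, and $V^r\tilde z_n\in L^2$. The integral equation in (6.6) becomes $\tilde z_n=G^r(\tilde g_n-V^r\tilde z_n)$, so $\tilde z_n\in L^2$.

It follows that $\tilde z_n=(JL_0^r-\gamma\lambda_n)^{-1}\tilde g_n$. By (S), $\|(1+x^2)^{-1}\tilde z_n\|\to0$. This implies $\|wz_n\|\to0$, a contradiction.

**3. $\lambda_n\to\lambda_0=\pm2i\Omega$.** The limiting values of $E_\pm$ are $-\omega$ and $3\omega>1$. So one channel is closed and the other is open, and neither is at a threshold. The kernels $G$ are therefore uniformly bounded and converge pointwise.

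By Eq. (6.6), the $z_n$ are bounded and locally equicontinuous. A subsequence converges to a function $z$ with $\|wz\|=1$ and $z=-GVz$.

Up to exponentially small terms, $\tilde z=\mathcal B_{\lambda_0}^{-1}z$ is a plane wave in the open channel at each end, and the two waves have opposite group velocities. For imaginary $\lambda_0$ the current $\tilde z^\dagger J\sigma_1\tilde z$ is independent of $x$. The two waves carry currents of opposite sign, so both vanish.

Thus $z\in L^2$. By (S), $z$ is an eigenvector of $JL_0$ with $Jz=\pm iz$ and $|z|\le Cw^2$. In particular, $(Jz,z)$ is imaginary and nonzero.

Now take the product of Eq. (6.5) with $Jz$. Since $(Jz,(JL_0-\lambda_0)u_n)=0$,

$$(\lambda_0-\lambda_n)(Jz,u_n)-\varepsilon_n(z,W_nu_n)=O(\varepsilon_n^{3/2}).$$

Because $\|w(u_n-z)\|\to0$, this gives

$$\frac{\lambda_0-\lambda_n}{\varepsilon_n}=\frac{(z,W_nz)}{(Jz,z)}+o(1).$$

The quotient on the right is imaginary, since $W_n$ is symmetric. Hence $\operatorname{Re}\lambda_n=o(\varepsilon_n)$, contrary to $\operatorname{Re}\lambda_n\ge\varepsilon_n\mu/4$.

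**4. $t_n=\operatorname{Im}\lambda_n\to\pm\infty$.** We may assume that $\operatorname{Re}\lambda_n$ converges. Put $Z_n^\pm=e^{it_ny/v_\pm}\Pi_\pm z_n$. By Eqs. (6.4) and (6.6), up to terms that tend to zero in the norm $\|w\,\cdot\|$,

$$Z_n^\pm(y)=\frac1{|v_\pm|}\int_{\pm(y-y')>0}e^{-(\operatorname{Re}\lambda_n+\Omega J)(y-y')/v_\pm}\,\Pi_\pm V(y')\Big[Z_n^\pm+e^{it_n(1/v_\pm-1/v_\mp)y'}Z_n^\mp\Big]dy' .$$

The integrals are uniformly bounded and equicontinuous. Hence a subsequence of $Z_n^\pm$ converges in the weighted norm.

The oscillating term drops out by the Riemann–Lebesgue lemma. Each limit then solves a homogeneous Volterra equation with an integrable kernel, and vanishes by Gronwall's inequality. Again $\|wz_n\|\to0$, a contradiction.

This proves Eq. (6.1).

### C. Nonlinear stability

The region in Eq. (6.1) is connected, and $JL_\varepsilon-\lambda$ is invertible for large $\operatorname{Re}\lambda$. The uniform lower bound therefore makes it invertible throughout the region. By Theorem 2, the spectrum in $|\lambda|\le R_0$ is imaginary. So the resolvent is bounded on the whole half plane $\operatorname{Re}\lambda\ge\varepsilon\mu/4$.

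The Gearhart–Prüss theorem [19] states that, in a Hilbert space, such a bound implies $\|e^{tJL_\varepsilon}\|\le C_\varepsilon e^{\varepsilon\mu t/4}$. The same estimate holds in $H^1$, which is the domain of $JL_\varepsilon$.

For $u=\psi-\psi_*$, as long as $\|u\|_{H^1}\le1$, Duhamel's formula gives

$$\|u(t)\|_{H^1}\le C_\varepsilon e^{-3\varepsilon\mu t/4}\|u(0)\|_{H^1}+C_\varepsilon\int_0^te^{-3\varepsilon\mu(t-s)/4}\|u(s)\|_{H^1}^2\,ds .$$

The quantity $Y(t)=\sup_{s\le t}e^{\varepsilon\mu s/2}\|u(s)\|_{H^1}$ thus obeys $Y\le C_\varepsilon'(\|u(0)\|_{H^1}+Y^2)$. By continuity, it stays bounded by $2C'_\varepsilon\|u(0)\|_{H^1}$ for small data.

**Theorem 3.** *In the setting of Theorem 1, let $0<\mu<\mu_*$ and $D>0$. Let $\omega\in(\omega_0,1)$, or more generally let $\omega$ satisfy (S). For all sufficiently small $\varepsilon$, the wave $\psi_*$ with $h_1h_2<0$ and $\tau>0$ is asymptotically stable. Every solution of Eq. (3.2) that starts sufficiently close to $\psi_*$ in $H^1$ exists for all $t\geq0$, and*

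$$\|\psi(t)-\psi_*\|_{H^1}\le C_\varepsilon e^{-\varepsilon\mu t/2}\|\psi(0)-\psi_*\|_{H^1}.$$

No parity is imposed on the perturbation, and no shift of phase or position remains. The hypotheses can be met at every velocity. For example, $D>0$ holds when $d_1\ne0$, $|r_2/r_1|$ is small and $\mu<\mu_*$.

## VII. Phonon instability under a time independent force

We now take $\nu_1=\nu_2=0$, as in the computations of Ref. [10]. Then $v=\Omega=0$. We replace the damping $\varepsilon\mu$ by $\varepsilon^2\mu$, and assume

$$r_1r_2\ne0,\qquad \frac{2K_1}{K_1-K_2}\notin\mathbb Z. \tag{7.1}$$

The second condition is symmetric in the indices and implies $K_1K_2\neq0$.

Put $K_j=\tan\vartheta_j$ with $|\vartheta_j|<\pi/2$, and $\Omega_j=\sqrt{1+K_j^2}$. The construction of Sec. III gives $\chi=\varepsilon\chi_0+O(\varepsilon^3)$, where

$$\sigma_3\chi_0=\sum_{j}m_je^{-iK_jx},\qquad m_1=-\frac{r_1}{\Omega_1}\begin{pmatrix}\cos\vartheta_1\\ \sin\vartheta_1\end{pmatrix},\qquad m_2=\frac{r_2}{\Omega_2}\begin{pmatrix}\sin\vartheta_2\\-\cos\vartheta_2\end{pmatrix}.$$

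Treat a perturbation $u$ of $\chi$ and its complex conjugate $\tilde u$ as independent. Apart from the damping, the linearized equations are

$$u_t=-iHu+i\varepsilon^2(\mathsf Au+\mathsf B\tilde u),\qquad \tilde u_t=iH^*\tilde u-i\varepsilon^2(\mathsf A^*\tilde u+\mathsf B^*u), \tag{7.2}$$

where the star denotes complex conjugation. The matrix $\mathsf A$ is Hermitian and has the beat period. The matrix $\mathsf B=(\sigma_3\chi_0)(\sigma_3\chi_0)^T+O(\varepsilon^2)$ is $e^{-2iK_jx}$ times a periodic function, for either $j$.

Fix $j$ and a real number $\zeta$. The system preserves the Bloch class in which

$$u=e^{i(-K_j+\varepsilon^2\zeta)x}u_{\rm per},\qquad \tilde u=e^{i(K_j+\varepsilon^2\zeta)x}\tilde u_{\rm per},$$

with $u_{\rm per},\tilde u_{\rm per}$ periodic. On these periodic functions the generator is a bounded $O(\varepsilon^2)$ perturbation of a skew-adjoint operator with compact resolvent.

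By Eq. (7.1), the unperturbed eigenvalue $-i\Omega_j$ is exactly double. Its eigenvectors are the constants $(n_+,0)$ and $(0,n_-)$, where

$$n_+=\left(\cos\tfrac{\vartheta_j}2,\,-\sin\tfrac{\vartheta_j}2\right)^T,\qquad n_-=\left(\sin\tfrac{\vartheta_j}2,\,\cos\tfrac{\vartheta_j}2\right)^T .$$

They describe a positive and a negative frequency phonon, both with wavenumber $-K_j$.

By degenerate perturbation theory [20], the eigenvalue splits, up to $o(\varepsilon^2)$, according to the matrix

$$i\varepsilon^2\begin{pmatrix}\zeta\sin\vartheta_j+a_+&C_j\\-C_j&-\zeta\sin\vartheta_j-a_-\end{pmatrix}.$$

Here $a_\pm$ are the real averages of $n_\pm^T\mathsf An_\pm$ at $\varepsilon=0$. At leading order only $m_jm_j^T$ contributes to the Fourier coefficient of $\mathsf B$ at $-2K_j$. Hence $C_j=(n_+\cdot m_j)(n_-\cdot m_j)$, and

$$\Gamma_j:=|C_j|=\frac{r_j^2\,|\sin3\vartheta_j|}{2\Omega_j^2}=\frac{r_j^2\,|K_j(3-K_j^2)|}{2(1+K_j^2)^{5/2}}. \tag{7.3}$$

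Since $\sin\vartheta_j\neq0$, we may choose $2\zeta\sin\vartheta_j=-(a_++a_-)$. The real parts of the two eigenvalues are then $\pm\varepsilon^2\Gamma_j+o(\varepsilon^2)$.

At least one $\Gamma_j$ is positive, because $K_1^2=K_2^2=3$ is excluded by Eq. (7.1). Cutting off the Bloch eigenfunction on long intervals shows that its eigenvalue belongs to the spectrum on $H^1(\mathbb R)$. If $\mu<\max_j\Gamma_j$, the background is therefore unstable for small $\varepsilon$ by Ref. [17].

This instability passes to every localized state. There is a $\delta_0>0$ such that arbitrarily small data $u(0)$ lead to a perturbation of $\chi$ with $\|u(t_1)\|_{H^1}>\delta_0$ at some time $t_1$. By continuous dependence we may take $u(0)$ compactly supported. Let $u^{(n)}$ be the image of $u$ under the discrete symmetry that shifts by $n$ periods.

Let $\Psi_*$ be any global solution with $\Psi_*-\chi\in C([0,\infty);H^1)$, and perturb its initial value by $u^{(n)}(0)$. The speed of propagation is one. So up to time $t_1$ the solution changes only in a region of fixed size around the $n$th period.

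On the initial interval that determines this region, $\Psi_*(0)-\chi\to0$ in $H^1$ as $n\to\infty$. By continuous dependence, the perturbed solution exists up to $t_1$ for large $n$, and its difference from $\Psi_*$ is $u^{(n)}+o(1)$. This difference exceeds $\delta_0$ at time $t_1$.

**Theorem 4.** *Let the force be time independent and satisfy Eq. (7.1). Let the damping be $\varepsilon^2\mu$ with $0\le\mu<\max(\Gamma_1,\Gamma_2)$. For all sufficiently small $\varepsilon$, every global solution $\Psi_*$ with $\Psi_*-\chi\in C([0,\infty);H^1)$ is unstable. In particular, no trapped or traveling solitary wave on this background is stable.*

## VIII. Comparison with collective coordinate results and simulations

The function $2\varepsilon U$ is the CC potential of Ref. [10], apart from the sign of $r_2$. That sign differs because the Lagrangian used there produces the force $f$, whereas the field equation contains $\gamma^0f$. We follow the field equation. For time dependent forces, Theorems 1 and 2 show that this potential gives the exact leading order of the locking phases, the damping threshold and the slow frequencies.

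The comparison with simulations in Ref. [10] required small wavenumbers of opposite sign, a small velocity and $|r_2|<|r_1|$. None of these restrictions enters Theorems 1–3.

The small component of the force plays an essential part. For a wave at rest, Eq. (4.4) reads

$$\mu_*=\frac{|K_1-K_2|}{Q}\min\left(\left|\frac{\alpha_1}{K_2}\right|,\left|\frac{\alpha_2}{K_1}\right|\right).$$

If $K_1\neq0$, this vanishes as $r_2\to0$.

A large second component can destabilize the wave. Take the values $K_1=0.5$, $K_2=-0.1$, $\omega=0.9$ of Ref. [10], with $\nu_1=\nu_2=-0.9$ and $\mu\to0$. Evaluating Eq. (5.6) gives $D\approx0.005\,r_1^2$ for $|r_2/r_1|=0.1$, and $D\approx-0.012\,r_1^2$ for $|r_2/r_1|=0.5$. In the second case all four waves are unstable for a sufficiently weak force.

For the static force, the growing modes of Sec. VII have, to leading order, the phonon frequencies $\Omega_1,\Omega_2$ seen in Ref. [10]. The growth comes from a coupling between the two frequency branches, which is absent when one linearizes about $\Psi=0$.

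The wavenumbers above satisfy Eq. (7.1). With $\varepsilon r_1=0.01$, Eq. (7.3) gives the leading order rate $3.9\times10^{-5}$, or an e-folding time of about $2.5\times10^4$. Theorem 4 is thus consistent with simulations that end at $t=3000$. Those simulations also use a finite interval and start without the background, so the theorem does not describe their particular initial data.

## IX. Summary

We have replaced the variational description of locked solitary waves under a spinor force with different components by statements about the field equation. A weak time dependent force supports exactly four such waves per beat period when $\mu<\mu_*$, and none when $\mu>\mu_*$. Their existence, slow eigenfrequencies and instability were established for all $0<\omega<m$ and $|v|<1$. When $D>0$, $\mu>0$ and $\omega$ is close to $m$, exactly one of them is asymptotically stable. A generic weak static force supports no stable solitary wave on its background as long as the damping is below $\varepsilon^2\max_j\Gamma_j$.

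We have not estimated how small $\varepsilon$ must be, and the borderline cases $\mu=\mu_*$ and $D=0$ remain open. For $\omega\le\omega_0$, Theorem 3 is conditional on the property (S) of the unforced wave. Theorems 1, 2 and 4 need no spectral assumption.

## Appendix A: Relevant integrals

The following integrals agree with those of Ref. [10]. The profiles of Sec. II give

$$Q=\int(A^2+B^2)\,dx=\frac{2\beta}\omega,\qquad \int(A^2-B^2)\,dx=\frac{\beta^2}{\omega}\int\frac{dx}{\cosh(\beta x-\ell)\cosh(\beta x+\ell)}=4\ell .$$

Put $\varrho=A^2-B^2$. The profile equations have the first integral $\omega(A^2+B^2)=\varrho-\varrho^2/2$, and they give $AB'-BA'=\varrho^2/2$. Hence

$$M_0=\omega Q+\int(AB'-BA')\,dx=4\ell .$$

Inserting Eq. (2.2) in the momentum and using parity, we find

$$P=-i\int\phi^\dagger\phi'\,dy=pQ+\gamma v\int(AB'-BA')\,dx=\gamma vM_0 .$$

Finally, the Fourier transform of $\operatorname{sech}$ gives

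$$\int A\cos kx\,dx=\frac{\pi\cos(k\ell/\beta)}{\sqrt\omega\cosh(\pi k/2\beta)},\qquad \int B\sin kx\,dx=\frac{\pi\sin(k\ell/\beta)}{\sqrt\omega\cosh(\pi k/2\beta)} .$$

These yield the coefficients $\alpha_j=r_j\int e^{iK_jy}\phi_j\,dy$ of Sec. IV.
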